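\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}

\begin{document}

\title{{\sc A Short Proof of Heat Kernel Asymptotics\\ for Diffusive Interaction Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ca\~nizo, Carrillo and Schonbek on the
convergence of solutions of the aggregation-diffusion equation to the heat
kernel, with rates in $L^1$ and in relative entropy. A regularized free energy
shows that the $L^2$ norm tends to zero. Duhamel's formula, convolved with the
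gradient of the potential, turns this qualitative fact into a decay rate for
the drift, and both convergence estimates follow by integration in time. No
smallness condition is needed, and the rates improve in dimensions one and two.
\end{abstract}

\medskip
\centerline{Mathematics subject classification numbers: 35B40, 35K55, 35Q92}

\section{Introduction}

This note concerns the large-time behavior of nonnegative solutions of
\begin{subequations}\label{AE}
\begin{align}
&\partial_t\rho=\Delta\rho+\nabla\cdot\big(\rho\,(\nabla W*\rho)\big),\\
&\rho(0,\cdot)=\rho_0,
\end{align}
\end{subequations}
in $\R^N$, $N\geq1$, with an even, integrable and Lipschitz potential $W$. The
equation describes Brownian particles that attract or repel one another, and
it is the gradient flow of a free energy; see \cite{CMV}.

Karch and Suzuki \cite{KS} proved convergence to the heat kernel in dimension
one under a smallness assumption. Ca\~nizo, Carrillo and Schonbek
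\cite[Theorem 4.1]{CCS} gave rates in every dimension, in $L^1$ and in entropy,
under any one of four smallness conditions. Their proof passes through the
sharp $L^2$ decay, the decay of Sobolev norms by Fourier splitting, $L^\infty$
and weighted $L^2$ estimates, and a free energy with a time-dependent potential.

Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} removed the smallness
assumption for data with finite second moment and entropy, assuming
$\Delta W\in L^{N/2}$ when $N\geq2$. They prove a sharp decay of the free
energy, followed by moment, $L\log L$, $H^1$ and H\"older bounds in self-similar
variables. Their $L^1$ rates are $t^{-1/4}$ for $N=1$,
$t^{-1/2}(\log t)^{1/2}$ for $N=2$ and $t^{-1/2}$ for $N\geq3$, and they ask
whether the first two can be improved. Karch and Soga
\cite[Theorem 2.1]{KSo} recently gave a simpler argument, which starts from the
free energy decay of \cite{CGYZ} and continues with moment, relative entropy
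and $L^p$ estimates. Their theorem assumes a finite second moment and
$\sup|x||\nabla W(x)|<\infty$, and it gives $L^1$ convergence without a rate.
Both papers also treat some nonintegrable potentials, which we do not consider.

Here we derive both parts of the theorem of \cite{CCS} from the single estimate
\begin{equation}\label{eq:key}
\|\nabla W*\rho(t,\cdot)\|_\infty\leq C(1+t)^{-(N+1)/2}.
\end{equation}
The main observation is that the left-hand side satisfies a linear integral
inequality whose kernel is integrable on $(0,\infty)$ and whose coefficient is
$\|\rho\|_2$. It is therefore enough to know that $\|\rho\|_2\to0$, with no
rate, and a crude use of the free energy shows this. We need no decay rate for
the free energy or for any Lebesgue, Sobolev or H\"older norm of $\rho$, and no
large-time bound on moments. The result is Theorem~\ref{th:main}. The remarks
after it compare it with the statement printed in \cite{CCS}, which needs two
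small corrections already when $W=0$.

Several ingredients are borrowed. The use of the free energy for large data,
with $e^{W*\rho}$ as a bounded weight, comes from \cite{CGYZ}. Entropies like
$(1+\rho)\log(1+\rho)$ are used to avoid moment assumptions for the
Keller--Segel system, see \cite{Nag}. Lemma~\ref{lem:bound}, inequality
\eqref{eq:L2} and the scheme of Section~\ref{sec:direct} are taken from
\cite{CCS} and are proved again here. Duhamel estimates with time weights are
classical, see for example \cite{EZ}, as is the entropy method \cite{AMTU}.
What we add is the proof of \eqref{eq:key} and the reduction of the theorem to it.

Section 2 collects standard facts and an $L^\infty$ bound. Section 3 proves
\eqref{eq:key}. Section 4 contains the main theorem and the proofs of its two parts.

\section{Preliminaries and a global bound}

\subsection{Notation and standard facts}

We write $\rho_t=\rho(t,\cdot)$, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$.
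Throughout the paper we assume
\begin{equation}\label{eq:hyp}
\begin{gathered}
W(-x)=W(x),\qquad W\in L^1,\qquad \nabla W\in L^2\cap L^\infty,\\
0\leq\rho_0\in L^1\cap L^\infty,\qquad M:=\|\rho_0\|_1>0 .
\end{gathered}
\end{equation}
An integrable Lipschitz function is bounded, so $W\in L^2\cap L^\infty$.
Constants $C$ depend only on $N$, $W$ and $\rho_0$. We set
\[
V:=W*\rho,\qquad b:=\nabla V,\qquad J:=\nabla\rho+\rho\,b,\qquad
\beta(t):=\|b_t\|_\infty ,
\]
so that the equation reads $\partial_t\rho=\nabla\cdot J$. The heat kernel
$G(t,x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ satisfies, by scaling,
\begin{equation}\label{eq:G}
\|\nabla^jG(t)\|_p=C_{N,j,p}\;t^{-\frac j2-\frac N2(1-\frac1p)} .
\end{equation}

We take the finite-time theory as known; see \cite[Section 2]{CGYZ}. For $W$
bounded and Lipschitz, \eqref{AE} has a unique mild solution
$\rho\in C([0,\infty);L^1)$. It is nonnegative, has mass $M$, belongs to
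$C((0,\infty);\mathcal W^{j,p})$ for all $j\geq0$ and $1\leq p\leq\infty$, and
satisfies
\begin{equation}\label{eq:Duhamel}
\rho_t=G(t-r)*\rho_r+\int_r^t\nabla G(t-s)*(\rho_sb_s)\,ds,\qquad 0\leq r<t,
\end{equation}
where the last convolution is summed over components. The contraction that
constructs $\rho$ also works in $L^\infty(0,T;L^1\cap L^\infty)$, where the
bilinear term has norm at most $C\sqrt T$. Hence $\rho$ is bounded on bounded
time intervals. By the equation, $\rho\in C^1((0,\infty);L^p)$ for all $p$.
This regularity justifies all the computations of Section 3. Conservation of
mass gives
\begin{equation}\label{eq:trivial}
\|V_t\|_\infty+\|b_t\|_2+\beta(t)\leq C\qquad\text{for all }t\geq0 .
\end{equation}

We use two classical inequalities. The first is Nash's inequality \cite{Nash},
\begin{equation}\label{eq:Nash}
\|u\|_2^{2+4/N}\leq C\,\|u\|_1^{4/N}\|\nabla u\|_2^2,\qquad u\in L^1\cap H^1 .
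\end{equation}
The second is the Gaussian logarithmic Sobolev inequality \cite{Gross}: if
$\tau>0$ and $u\geq0$ has mass $M$, finite second moment and $\sqrt u\in H^1$, then
\begin{equation}\label{eq:LSI}
\int u\log\frac{u}{MG(\tau)}\leq\tau\int u\,\Big|\nabla\log u+\frac{x}{2\tau}\Big|^2 .
\end{equation}
The left-hand side is nonnegative by Jensen's inequality. Integrands of this
kind are taken to be zero where $u=0$.

\subsection{A bound for $\|\rho\|_\infty$}

\begin{Lemma}\label{lem:bound}
The quantity $K:=\sup_{t\geq0}\|\rho_t\|_\infty$ is finite.
\end{Lemma}

\begin{proof}
Let $K_T:=\sup_{t\leq T}\|\rho_t\|_\infty<\infty$ and $h>0$. Formula
\eqref{eq:Duhamel} with $r=\max\{t-h,0\}$, together with \eqref{eq:G} and
\eqref{eq:trivial}, gives
\[
K_T\leq\|\rho_0\|_\infty+M(4\pi h)^{-N/2}+C\sqrt h\,K_T .
\]
Fix $h$ with $C\sqrt h\leq\frac12$, absorb the last term, and let $T\to\infty$.
\end{proof}

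\section{Decay of the solution and of the drift}

\subsection{$L^2$ decay without a rate}

\begin{Proposition}\label{pr:L2}
$\|\rho_t\|_2\to0$ as $t\to\infty$.
\end{Proposition}

\begin{proof}
For $0<\delta\leq\frac12$ define
\[
\Phi_\delta(r):=\int_0^r\big(1+\log(q+\delta)\big)\,dq,\qquad
F_\delta(t):=\int\Phi_\delta(\rho_t)+\frac12\int\rho_tV_t .
\]
On $[0,K]$ we have $|\Phi_\delta(r)|\leq Cr\log(1/\delta)$. Hence
$|F_\delta(t)|\leq C\log(1/\delta)$ for all $t$. Integrating by parts, and using
that $W$ is even for the second identity, we find
\begin{equation}\label{eq:Phi}
\frac{d}{dt}\int\Phi_\delta(\rho)=-\int\frac{J\cdot\nabla\rho}{\rho+\delta},
\qquad
\frac{d}{dt}\,\frac12\int\rho V=-\int J\cdot b .
\end{equation}
We add these and use $-\delta J\cdot b\leq\frac12|J|^2+\frac12\delta^2|b|^2$ to get
\[
F_\delta'=-\int\frac{J\cdot(J+\delta b)}{\rho+\delta}
\leq-\frac{\|J\|_2^2}{2(K+1)}+\frac\delta2\,\|b\|_2^2 .
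\]
Since $V$ is uniformly bounded and $\nabla(e^V\rho)=e^VJ$, inequality
\eqref{eq:Nash} for $u=e^V\rho$ gives $\|\rho\|_2^{2+4/N}\leq C\|J\|_2^2$.
For $T\geq2$, take $\delta=1/T$ and integrate over $[1,T]$. By \eqref{eq:trivial},
\[
\int_1^T\|\rho_t\|_2^{2+4/N}\,dt\leq C\log T .
\]
Therefore $\liminf_{t\to\infty}\|\rho_t\|_2=0$.

Next, $\|b\|_\infty=\|W*\nabla\rho\|_\infty\leq\|W\|_2\|\nabla\rho\|_2$, and so
\begin{equation}\label{eq:L2}
\frac12\frac{d}{dt}\|\rho\|_2^2=-\|\nabla\rho\|_2^2-\int\rho\,b\cdot\nabla\rho
\leq-\big(1-\|W\|_2\|\rho\|_2\big)\|\nabla\rho\|_2^2 .
\end{equation}
There is a time $t_0>0$ with $\|W\|_2\|\rho_{t_0}\|_2<1$. By \eqref{eq:L2} and
continuity, $\|\rho_t\|_2$ is nonincreasing on $[t_0,\infty)$. It thus
converges to its lower limit, which is zero.
\end{proof}

\subsection{Algebraic decay of the drift}

\begin{Proposition}\label{pr:drift}
$\beta(t)\leq C(1+t)^{-(N+1)/2}$ for all $t\geq0$.
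\end{Proposition}

\begin{proof}
Put $\alpha:=(N+1)/2$. We take $r=t/2$ in \eqref{eq:Duhamel}, convolve with
$\nabla W$, and move the derivative onto $G$:
\[
b_t=W*\nabla G(t/2)*\rho_{t/2}+\int_{t/2}^t\big(W*\nabla^2G(t-s)\big)*(\rho_sb_s)\,ds .
\]
The first term is bounded by $M\|W\|_1\|\nabla G(t/2)\|_\infty\leq Ct^{-\alpha}$.
The Cauchy--Schwarz inequality in the second term gives
\begin{equation}\label{eq:Volterra}
\beta(t)\leq Ct^{-\alpha}+\int_{t/2}^tk(t-s)\,\|\rho_s\|_2\,\beta(s)\,ds,
\qquad k(\sigma):=\|W*\nabla^2G(\sigma)\|_2 .
\end{equation}
We may put one derivative on each factor or both on $G$. By \eqref{eq:G},
\begin{align*}
k(\sigma)&\leq\|\nabla W\|_2\,\|\nabla G(\sigma)\|_1\leq C\sigma^{-1/2},\\
k(\sigma)&\leq\|W\|_1\,\|\nabla^2G(\sigma)\|_2\leq C\sigma^{-1-N/4}.
\end{align*}
Hence $\kappa:=\int_0^\infty k(\sigma)\,d\sigma$ is finite.

Let $S_T:=\sup_{t\leq T}t^\alpha\beta(t)$, which is finite by
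\eqref{eq:trivial}. For $0<t\leq T$, \eqref{eq:Volterra} gives
\[
t^\alpha\beta(t)\leq C+\Big(2^\alpha\kappa\sup_{s\geq t/2}\|\rho_s\|_2\Big)S_T .
\]
By Proposition~\ref{pr:L2} there is $t_1$, independent of $T$, such that the
factor in parentheses is at most $\frac12$ for $t\geq t_1$. For $t\leq t_1$ we
have $t^\alpha\beta(t)\leq C$ by \eqref{eq:trivial}. Thus
$S_T\leq C+\frac12S_T$ for every $T$. Since $\beta$ is also bounded, the claim follows.
\end{proof}

\section{Convergence to the heat kernel}

Let $\ell(t):=\log(2+t)$ if $N=1$, and $\ell(t):=1$ if $N\geq2$. In every
dimension, Proposition~\ref{pr:drift} implies
\begin{equation}\label{eq:beta}
(1+t)\,\beta(t)\leq C,\qquad\int_0^t\beta(s)\,ds\leq C\ell(t).
\end{equation}
This is the only large-time information used from now on. We define the
relative entropy
\[
\Hh(t):=\int\rho_t\log\frac{\rho_t}{MG(\tau)},\qquad\tau:=t+\tfrac12 .
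\]

\begin{thm}\label{th:main}
Assume \eqref{eq:hyp}, and let $\rho$ be the solution of \eqref{AE}.
\begin{enumerate}
\item[i)] For all $t\geq1$,
\begin{equation}\label{eq:main1}
\|\rho_t-G(t)*\rho_0\|_1\leq C\,\ell(t)\,t^{-1/2}.
\end{equation}
If $|x|\rho_0\in L^1$, then also
\begin{equation}\label{eq:main2}
\|\rho_t-MG(t)\|_1\leq C\,\ell(t)\,t^{-1/2}.
\end{equation}
\item[ii)] If $|x|^2\rho_0\in L^1$, then for all $t\geq0$,
\begin{equation}\label{eq:main3}
\Hh(t)\leq C\,\ell(t)^2\,(1+t)^{-1}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{Remark}[Hypotheses]
The assumptions of \cite[Theorem 4.1]{CCS} imply \eqref{eq:hyp}. That theorem
also requires $\nabla W\in L^1$, $\rho_0\in H^2$ and one of four smallness
conditions, the first of which is $\|\nabla W\|_\infty M^{(N+4)/(N+2)}<1$.
Now $\lambda^N\rho(\lambda^2t,\lambda x)$ has mass $M$ and solves the equation
with potential $W(\lambda x)$. Every solution therefore meets this condition
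after rescaling, so a proof of the full statement has to handle large data.
The argument in \cite{CCS} does not cover this case, because it bounds
$\|\rho\|_2$ using the power $1$ of $\|\nabla\rho\|_2$ where \eqref{eq:Nash}
gives the power $N/(N+2)$.
\end{Remark}

\begin{Remark}[The first moment]
In \cite{CCS}, \eqref{eq:main2} is deduced from \eqref{eq:main1} and is stated
with no moment assumption. Some assumption is necessary. Take $W=0$ and
$\rho_0=(1+|x|^2)^{-(2N+1)/4}$. For $R\geq1$, the half-space $\{x_1>R\}$
initially carries mass at least $cR^{-1/2}$, and at any later time it carries
at least half as much. The choice $R=t^{2/3}$ gives
$\|\rho_t-MG(t)\|_1\geq c't^{-1/3}$ for large $t$. No valid case is lost in our
formulation: by \eqref{eq:main1}, the bound \eqref{eq:main2} holds for $\rho_t$
exactly when it holds for $G(t)*\rho_0$.
\end{Remark}

\begin{Remark}[Self-similar variables]
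Part ii) is written in \cite{CCS} in terms of
\[
f(s,y)=e^{Ns}\rho\big(\tfrac12(e^{2s}-1),e^sy\big),\qquad
H[f]=\int\Big(f\log f+\frac{|y|^2}{2}f\Big)\,dy .
\]
The minimum of $H$ at mass $M$ is $H_*=M\log\big(M(2\pi)^{-N/2}\big)$. It must
be subtracted for the entropy to tend to zero, as is done at the end of the
proof in \cite{CCS}. Changing variables gives $H[f]-H_*=\Hh(t)$ with
$e^{2s}=1+2t$. Thus \eqref{eq:main3} reads
\[
H[f]-H_*\leq C(1+s)^2e^{-2s}\quad(N=1),\qquad H[f]-H_*\leq Ce^{-2s}\quad(N\geq2).
\]
This implies the bounds of \cite{CCS}, which are $Ce^{-s}$ for $N=1$,
$C(1+s)e^{-2s}$ for $N=2$ and $Ce^{-2s}$ for $N\geq3$.
\end{Remark}

\subsection{The $L^1$ estimate}\label{sec:direct}

\begin{proof}[Proof of part i) of Theorem~\ref{th:main}]
Take $r=0$ in \eqref{eq:Duhamel} and use $\|\rho_sb_s\|_1\leq M\beta(s)$.
Splitting the integral at $t/2$ and applying \eqref{eq:beta}, we get
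\begin{align*}
\|\rho_t-G(t)*\rho_0\|_1&\leq C\int_0^t\frac{\beta(s)}{\sqrt{t-s}}\,ds\\
&\leq\frac{C}{\sqrt t}\int_0^{t/2}\beta(s)\,ds+\frac Ct\int_{t/2}^t\frac{ds}{\sqrt{t-s}}
\leq\frac{C\ell(t)}{\sqrt t}.
\end{align*}
This is \eqref{eq:main1}. For $g\in\mathcal W^{1,1}$ and $h\in L^1$, the bound
$\|g(\cdot-y)-g\|_1\leq|y|\,\|\nabla g\|_1$ gives
\begin{equation}\label{eq:shift}
\Big\|g*h-g\int h\Big\|_1\leq\|\nabla g\|_1\int|x|\,|h| .
\end{equation}
With $g=G(t)$ and $h=\rho_0$ the right-hand side is at most $Ct^{-1/2}$ when
$|x|\rho_0\in L^1$, and \eqref{eq:main2} follows.
\end{proof}

\begin{Remark}
The logarithm in \eqref{eq:main2} can be removed, although this is not needed
to recover \cite{CCS}. Let $N=1$ and $|x|\rho_0\in L^1$. For fixed $s>0$, the
function $\phi=(s+x^2)^{1/2}$ satisfies $|\phi'|\leq1$ and
$\phi''\leq s^{-1/2}$, and so do its bounded approximations
$\phi/(1+\varepsilon\phi)$. Testing the equation with these on $[0,s]$ gives
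\[
\int|x|\rho_s\leq\int\phi\,\rho_0+M\sqrt s+M\int_0^s\beta\leq C\sqrt{1+s}.
\]
Since $W'$ is odd, $\int\rho_sb_s=0$. By \eqref{eq:shift} and \eqref{eq:beta},
\[
\|\partial_xG(t-s)*(\rho_sb_s)\|_1\leq Ct^{-1}(1+s)^{-1/2}\qquad\text{for }s\leq t/2 .
\]
The interval $[0,t/2]$ thus contributes only $Ct^{-1/2}$ in the proof above.
Hence, for data with a first moment, $\|\rho_t-MG(t)\|_1\leq Ct^{-1/2}$ in every
dimension. This is the rate of the heat equation itself.
\end{Remark}

\subsection{The entropy estimate}

\begin{proof}[Proof of part ii) of Theorem~\ref{th:main}]
Set $v:=\nabla\log\rho+x/(2\tau)$ and $I:=\int\rho|v|^2$. We use the usual
entropy identity
\begin{equation}\label{eq:dH}
\Hh'=-I-\int\rho\,b\cdot v\qquad\text{for a.e. }t>0 .
\end{equation}
We verify it at the end of the proof, where we also check that $\Hh$ is locally
absolutely continuous on $(0,\infty)$ and bounded near $t=0$.

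Let $z:=\sqrt{\tau I}$ and $a:=\beta\sqrt{M\tau}$. By \eqref{eq:LSI},
$z\geq\sqrt{\Hh}$, and hence $\Hh-z^2\leq-(z-\sqrt{\Hh})^2$. The integral in
\eqref{eq:dH} is at most $\beta\sqrt{MI}$ in absolute value. Therefore
\[
(\tau\Hh)'\leq\Hh-z^2+az
\leq a\sqrt{\Hh}+a\big(z-\sqrt{\Hh}\big)-\big(z-\sqrt{\Hh}\big)^2
\leq a\sqrt{\Hh}+\frac{a^2}{4}.
\]
The right-hand side equals $\beta\,(\sqrt{M\tau\Hh}+M\tau\beta/4)$, and
$\tau\beta\leq C$ by \eqref{eq:beta}. It follows that
\[
\frac{d}{dt}\sqrt{1+\tau\Hh}\leq C\beta .
\]
Integrating and using \eqref{eq:beta} again, we obtain
$\sqrt{1+\tau\Hh(t)}\leq C\ell(t)$, which gives \eqref{eq:main3}.

It remains to justify \eqref{eq:dH}. Test the equation with
$\phi_\varepsilon=|x|^2/(1+\varepsilon|x|^2)$, for which
$|\nabla\phi_\varepsilon|\leq2\sqrt{\phi_\varepsilon}$ and
$|\Delta\phi_\varepsilon|\leq C$. Since $b$ is bounded, Gronwall's lemma and the
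limit $\varepsilon\to0$ show that $m(t):=\int|x|^2\rho_t$ is locally Lipschitz
on $[0,\infty)$, with
\[
m'=2NM-2\int\rho\,b\cdot x .
\]
Then $\rho\log\rho$ is integrable, locally uniformly in $t\geq0$, because
$-|x|^2\rho-e^{-|x|^2}\leq\rho\log\rho\leq\rho\log K$. The first identity in
\eqref{eq:Phi} gives, for $0<r<t$,
\[
\int\Phi_\delta(\rho_t)-\int\Phi_\delta(\rho_r)
=-\int_r^t\!\!\int\frac{|\nabla\rho|^2}{\rho+\delta}
-\int_r^t\!\!\int\frac{\rho}{\rho+\delta}\,b\cdot\nabla\rho .
\]
Let $\delta\downarrow0$, so that $\Phi_\delta(\rho)\downarrow\rho\log\rho$.
Monotone convergence applies to the first three integrals and dominated
convergence to the last. Thus $\int\rho\log\rho$ is locally absolutely
continuous on $(0,\infty)$, $\sqrt{\rho_t}\in H^1$ for a.e.\ $t$, and
\[
\frac{d}{dt}\int\rho\log\rho=-\int\frac{|\nabla\rho|^2}{\rho}-\int b\cdot\nabla\rho .
\]
Finally, the formula for $G$ and the identity $\int x\cdot\nabla\rho=-NM$ give
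\begin{align*}
\Hh&=\int\rho\log\rho+\frac{m}{4\tau}+\frac{NM}{2}\log(4\pi\tau)-M\log M,\\
I&=\int\frac{|\nabla\rho|^2}{\rho}-\frac{NM}{\tau}+\frac{m}{4\tau^2}.
\end{align*}
The first line shows that $\Hh$ has the stated regularity. Differentiating it
and comparing with the second line yields \eqref{eq:dH}.
\end{proof}

\end{document}
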